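\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\cat}{cat_{LS}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}

\numberwithin{equation}{section}

\begin{document}

\title[LS-category and simplicial maps]{The Lusternik--Schnirelmann
category and simplicial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dranishnikov's inequality
$$
\cat X\le \cd(\pi_1(X))+\left\lceil\frac{\hd(X)-1}{2}\right\rceil
$$
for connected CW complexes $X$, where $\cd$ and $\hd$ stand for the
cohomological and the homotopical dimension. The required cover is read
off from a coloring of the barycentric subdivision. The same coloring
yields his later bound $\cat X\le(\cd(\pi_1(X))+\hd(X))/2$.
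\end{abstract}

\maketitle

\section{Introduction}
A subset of a space $X$ is {\em contractible in $X$} if its inclusion is
null-homotopic. One writes $\cat X\le n$ when $n+1$ open sets of this
kind suffice to cover $X$; the least such $n$ is the {\em
Lusternik--Schnirelmann category} of $X$, a homotopy invariant. For a
connected CW complex it is at most $\dim X$, and by a theorem of Grossman
and Whitehead it is at most $\dim X/2$ if $X$ is simply connected (see
\cite{CLOT}).

Rudyak conjectured that a bound of the second type survives when the
fundamental group is free. Dranishnikov confirmed this by proving
\begin{equation}\label{main}
\cat X\le \cd(\pi_1(X))+\left\lceil\frac{\hd(X)-1}{2}\right\rceil,
\end{equation}
first for $\cd(\pi_1(X))\le 2$ \cite{Dr1} and then in general \cite{Dr2}.
His proof applies a fiberwise version of Ganea's fibrations to the Borel
construction $\tilde X\times_\pi E\pi$, $\pi=\pi_1(X)$, and merges two
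covers by the Kolmogorov--Ostrand technique of multiple covers. Oprea and
Strom \cite{OS} recast and strengthened the result using complements of
skeleta, still by way of the Borel construction (see also \cite{Ru}).
Later Dranishnikov \cite{Dr3} improved the bound to
$(\cd(\pi_1(X))+\dim X)/2$ by combining the Borel construction with
multiple covers adapted to skeleta, which are built by a double induction.

In this paper we prove both bounds by writing the cover down. Given a
simplicial map $f$ that is injective on fundamental groups, we assign to
each simplex $\sigma$ the color
$$
\left\lfloor\frac{\dim\sigma+\dim f(\sigma)}{2}\right\rfloor.
$$
The barycenters of one color span a graph, and $f$ sends every component
of this graph into a single simplex. Hence the graph is contractible in
the ambient complex, and the open stars of these graphs form the cover.
We use no Borel construction, Ganea fibrations or multiple covers. For
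\eqref{main} we also do without the theorems of Eilenberg--Ganea and
Stallings--Swan.

All the inequalities below are known; in particular,
Lemma~\ref{coloring} is a form of the main theorem of \cite{Dr3}. What we
believe to be new is the use of the above coloring to prove them. For
constant $f$ it reduces to the classical grouping of barycenters by
dimension, which lies behind the use of complements of skeleta in
\cite{OS},\cite{Dr3} and is close to the local joins of \cite{BB}. The
idea of looking for sets that are both homotopically one-dimensional and
trivial on $\pi_1$ comes from \cite{Dr2},\cite{OS}.
Proposition~\ref{skeleton} is a standard obstruction argument; similar
ones handle the case $\cd=2$ in \cite{Dr1},\cite{Dr3}.

It remains to fix notation and to list the textbook facts that we need.
Complexes may be infinite and carry the weak topology; simplices are
closed. By $\hd(X)$ we mean the least dimension of a CW complex of the
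homotopy type of $X$. For a group $\pi$ with Eilenberg--MacLane complex
$B\pi$, the number $\cd(\pi)$ is the least $d$ such that $H^k(B\pi;M)=0$
for all $k>d$ and all local systems $M$. It is zero only for the trivial
group \cite[Chapter VIII]{Br}.

\begin{enumerate}
\item[(A)] A CW complex has the homotopy type of a simplicial complex of
the same dimension \cite[Theorem 2C.5]{Ha}.
\item[(B)] A continuous map $K\to L$ of simplicial complexes is homotopic
to a map that is simplicial on some subdivision of $K$
\cite[Theorems 16.5 and 19.4]{Mu}.
\item[(C)] A fibration over a connected CW complex $B$ with simply
connected fiber $F$ has a section if the groups $H^{k+1}(B;\pi_k(F))$,
taken with local coefficients, vanish for all $k\ge 2$
\cite[Chapter VI, \S5]{Wh}.
\end{enumerate}

\section{Coloring of the barycentric subdivision}

Suppose that every vertex $v$ of a simplicial complex $M$ is given a
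color $c(v)\in\{0,\dots,N\}$. We denote by $M_i$ the subcomplex formed by
the simplices all of whose vertices have color $i$. The following is well
known.

\begin{prop}\label{stars}
If every $M_i$ is contractible in $M$, then $\cat M\le N$.
\end{prop}
\begin{proof}
Write $x=\sum_v t_v(x)v$ in barycentric coordinates and put
$$
s_i(x)=\sum_{c(v)=i}t_v(x),\qquad U_i=\{x\in M\mid s_i(x)>0\}.
$$
Since $s_0+\dots+s_N=1$, the open sets $U_0,\dots,U_N$ cover $M$. For
$x\in U_i$ the point $s_i(x)^{-1}\sum_{c(v)=i}t_v(x)v$ lies in $M_i$ and
in every simplex that contains $x$. Moving $x$ linearly to this point
deforms $U_i$ into $M_i$; continuity is checked on each simplex. So $U_i$
is contractible in $M$.
\end{proof}

We apply this to the barycentric subdivision $M$ of a complex $K$. Its
vertices are the barycenters $b_\sigma$ of the simplices $\sigma$ of $K$,
and its simplices correspond to chains
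$\sigma_0\subsetneq\dots\subsetneq\sigma_k$.

\begin{lemma}\label{coloring}
Let $f:K\to L$ be a simplicial map of connected finite-dimensional
complexes such that $f_*:\pi_1(K)\to\pi_1(L)$ is injective. Then
$$
\cat K\le\left\lfloor\frac{\dim K+\dim L}{2}\right\rfloor.
$$
\end{lemma}
\begin{proof}
Color the vertices of the barycentric subdivision $M$ of $K$ by
$$
c(b_\sigma)=\left\lfloor\frac{\dim\sigma+\dim f(\sigma)}{2}\right\rfloor.
$$
The colors lie between $0$ and $\lfloor(\dim K+\dim L)/2\rfloor$, so by
Proposition~\ref{stars} it suffices to contract each $M_i$ in $K$.

If $\sigma\subsetneq\tau$ and $c(b_\sigma)=c(b_\tau)$, then
$$
(\dim\tau-\dim\sigma)+(\dim f(\tau)-\dim f(\sigma))\le 1.
$$
The first summand is positive and the second is nonnegative. Therefore
$$
\dim\tau=\dim\sigma+1\qquad\text{and}\qquad f(\tau)=f(\sigma).
$$
The first equality rules out chains of three simplices of one color, so
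$M_i$ is a graph. By the second, the simplex $f(\sigma)$ is the same for
all vertices $b_\sigma$ of a component $C$ of $M_i$. As the edge
$[b_\sigma,b_\tau]$ lies in $\tau$, this one simplex contains all of
$f(C)$.

Thus the composition $\pi_1(C)\to\pi_1(K)\to\pi_1(L)$ is trivial. Since
$f_*$ is injective, $\pi_1(C)\to\pi_1(K)$ is trivial, and the inclusion of
$C$ lifts to the universal cover $\tilde K$. A map of a connected graph to
a simply connected space is null-homotopic, so $C$ is contractible in $K$.
Since $K$ is connected, all components of $M_i$ can be contracted to the
same point.
\end{proof}

\section{The main result}

\begin{prop}\label{skeleton}
Let $X$ be a connected CW complex with $\cd(\pi_1(X))\le m$, where
$m\ge 2$. Then there are a connected simplicial complex $L$ with
$\dim L\le m$ and a map $X\to L$ that is injective on $\pi_1$.
\end{prop}
\begin{proof}
By (A) we may take $B=B\pi_1(X)$ to be simplicial. Let $u:X\to B$ induce
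an isomorphism on $\pi_1$, let $L$ be the $m$-skeleton of $B$, and let $F$
be the homotopy fiber of the inclusion $j:L\to B$. For $k<m$ we have
$\pi_k(F)=\pi_{k+1}(B,L)=0$; in particular, $F$ is simply connected. For
$k\ge m$ we have $H^{k+1}(B;\pi_k(F))=0$, because $k+1>\cd(\pi_1(X))$. By
(C), applied to $j$ turned into a fibration, there is a map $s:B\to L$
with $j\circ s\simeq 1_B$. Then $s$, and hence $s\circ u$, is injective on
$\pi_1$.
\end{proof}

\begin{thm}[Dranishnikov \cite{Dr2}]\label{first}
Every connected CW complex $X$ satisfies
$$
\cat X\le \cd(\pi_1(X))+\left\lceil\frac{\hd(X)-1}{2}\right\rceil.
$$
\end{thm}
\begin{proof}
We may assume that $d=\cd(\pi_1(X))$ and $n=\hd(X)$ are finite and, by
(A), that $X$ is an $n$-dimensional simplicial complex. There is a map
$f:X\to L$, injective on $\pi_1$, to a connected simplicial complex with
$\dim L\le 2d$. Indeed, for $d=0$ take $L$ to be a point, and for $d\ge1$
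use Proposition~\ref{skeleton} with $m=2d$. By (B) we may assume, after
subdividing $X$, that $f$ is simplicial. Lemma~\ref{coloring} gives
$$
\cat X\le\left\lfloor\frac{n+2d}{2}\right\rfloor
=d+\left\lceil\frac{n-1}{2}\right\rceil.
$$
\end{proof}

A more economical choice of $L$ gives the sharper bound.

\begin{thm}[Dranishnikov \cite{Dr3}]\label{second}
Every connected CW complex $X$ satisfies
$$
\cat X\le\frac{\cd(\pi_1(X))+\hd(X)}{2}.
$$
\end{thm}
\begin{proof}
In the preceding proof one can arrange that $\dim L\le d$. For $d=0$ this
is already so, and for $d\ge 2$ use Proposition~\ref{skeleton} with $m=d$.
Groups of cohomological dimension one are free \cite{Sta},\cite{Sw}, so
for $d=1$ we can take $L=B\pi_1(X)$ to be a graph. Now
Lemma~\ref{coloring} gives $\cat X\le(n+d)/2$.
\end{proof}

\begin{remark}
Suppose that in Lemma~\ref{coloring} the universal cover $\tilde K$ is
$r$-connected, $r\ge 1$, and use the colors
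$\lfloor(\dim\sigma+r\dim f(\sigma))/(r+1)\rfloor$. If
$\sigma\subsetneq\tau$ have the same color, then
$$
(\dim\tau-\dim\sigma)+r(\dim f(\tau)-\dim f(\sigma))\le r,
$$
whence $\dim\tau-\dim\sigma\le r$ and $f(\tau)=f(\sigma)$. So each
component of $M_i$ has dimension at most $r$ and lifts to $\tilde K$,
where it is null-homotopic. Thus $\cat K\le(\dim K+r\dim L)/(r+1)$. With
$L$ as in Theorem~\ref{second}, this recovers the inequality
$$
\cat X\le\frac{r\cd(\pi_1(X))+\hd(X)}{r+1}
$$
of \cite{Dr3} for complexes with $r$-connected universal cover.
\end{remark}

\end{document}
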